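\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\ee}{\varepsilon}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\wf}{\mathrm{WF}}
\newcommand{\bt}{\nn^{<\nn}}
\newcommand{\sg}{\sigma}
\newcommand{\seg}{\mathfrak{s}}
\newcommand{\bseg}{\mathfrak{b}}
\newcommand{\con}{\smallfrown}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\bbb}{\mathcal{B}}
\newcommand{\ddd}{\mathcal{D}}
\newcommand{\fff}{\mathcal{F}}
\newcommand{\gggg}{\mathcal{G}}
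\newcommand{\hhh}{\mathcal{H}}
\newcommand{\llll}{\mathcal{L}}
\newcommand{\sss}{\mathcal{S}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\sspan}{\mathrm{span}}

\begin{document}

\title[Non-Borel sets of strictly singular operators]{Non-Borel sets of
strictly singular operators with bounded Schreier rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $1\leq p<+\infty$, Beanland and Dodos found a space $Y_p$ such that
the strictly singular operators from $\ell_p$ to $Y_p$ form a complete
co-analytic set, although their Schreier rank $\varrho$ is at most $2$. We
construct one space $Y$ with an unconditional basis which serves for every
infinite-dimensional subspace of every $L_p$, with the optimal bound
$\varrho=1$. Among the spaces with an unconditional basis and finite cotype,
we characterize the domains of non-Borel examples of bounded rank, and we
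exhibit a uniformly convex one which is not such a domain. Finally, we show
that an example with domain inside $L_p$ and range inside $L_s$ exists if and
only if $p<2$.
\end{abstract}

\maketitle


\section{Introduction}

Let $X$ and $Y$ be separable real Banach spaces. We write $\llll(X,Y)$ for the
space of bounded linear operators from $X$ to $Y$, with the Borel structure of
the strong operator topology. Its subset $\sss\sss(X,Y)$ consists of the
\textit{strictly singular} operators, those which are bounded below on no
infinite-dimensional subspace. Androulakis, Dodos, Sirotkin and Troitsky graded
this set by means of the Schreier families $\sss_\xi$ of \cite{AA}.

\begin{defn}[\cite{ADST}] \label{d:rank}
Let $1\leq\xi<\omega_1$. An operator $T:X\to Y$ is
\emph{$\sss_\xi$-strictly singular} if there is no normalized basic sequence
$(x_n)$ in $X$ such that $T$ is uniformly bounded below on the spaces
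$\sspan\{x_n:n\in F\}$, $F\in\sss_\xi$. The least such $\xi$ is denoted by
$\varrho(T)$.
\end{defn}

These classes increase with $\xi$, and their union is $\sss\sss(X,Y)$
\cite{ADST}. Beanland \cite{Be} showed that $\sss\sss(X,Y)$ is co-analytic,
and that if it is Borel, then $\varrho$ is \textit{bounded} on it, that is,
bounded by a countable ordinal. Argyros asked whether the converse holds.
Beanland and Dodos \cite[Theorem 4]{BD} proved that it does not. For each
$1\leq p<+\infty$ they built a space $Y_p$ with an unconditional basis such
that $\sss\sss(\ell_p,Y_p)$ is complete co-analytic and $\varrho\leq 2$ on
this set. The rank $\varrho$ and related indices have been studied since then
(see \cite{OT,BCFW}), but we know of no strengthening of that theorem.

Our first result lowers the bound to its least possible value, replaces
$\ell_p$ by an arbitrary subspace of $L_p$, and makes the range independent of
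the domain.

\begin{thm} \label{t:main}
There is a Banach space $Y$ with a $1$-unconditional basis such that, for every
$1\leq p<+\infty$ and every infinite-dimensional subspace $X$ of $L_p$,
\begin{enumerate}
\item[(i)] the set $\sss\sss(X,Y)$ is complete co-analytic, and
\item[(ii)] $\varrho(T)=1$ for every $T\in\sss\sss(X,Y)$.
\end{enumerate}
\end{thm}

The property of $L_p$ behind part (ii) is stability in the sense of Krivine
and Maurey (see \S 2.4), and the method applies to other stable spaces. We
abbreviate ``(unconditional) finite-dimensional decomposition'' to (U)FDD.

\begin{thm} \label{t:stable}
Let $E$ be a stable space with a UFDD and finite cotype. Then there is a space
$Y$ with a UFDD such that \emph{(i)} and \emph{(ii)} of Theorem \ref{t:main}
hold for every infinite-dimensional subspace $X$ of $E$.
\end{thm}

One may ask whether stability is needed if any countable bound on $\varrho$ is
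allowed. It cannot simply be omitted, but for spaces with a UFDD and finite
cotype the obvious necessary condition turns out to be sufficient.

\begin{thm} \label{t:char}
Let $X$ be a Banach space with a UFDD and finite cotype. The following are
equivalent.
\begin{enumerate}
\item[(i)] For some separable $Y$, the set $\sss\sss(X,Y)$ is complete
co-analytic and $\varrho$ is bounded on it.
\item[(ii)] For some separable $Y$, the set $\sss\sss(X,Y)$ is not Borel and
$\varrho$ is bounded on it.
\item[(iii)] For some separable $W$, the set $\sss\sss(X,W)$ is different from
$\llll(X,W)$ and $\varrho$ is bounded on it.
\end{enumerate}
If $\xi$ is a bound in \emph{(iii)}, then \emph{(i)} holds with the bound
$\xi\omega+1$. Moreover, there is a uniformly convex space with an
unconditional basis for which all three conditions fail.
\end{thm}

Neither of the two hypotheses on $X$ can be dropped (Remark \ref{r:sharp}). Our
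last result settles the question of Argyros when both spaces lie in Lebesgue
spaces. It also gives an example with $X=Y$.

\begin{thm} \label{t:lp}
Let $1\leq p,s<+\infty$.
\begin{enumerate}
\item[(i)] If $X$ is a subspace of $L_p$ and $Y$ is a subspace of $L_s$, then
$\varrho=1$ on $\sss\sss(X,Y)$.
\item[(ii)] If, in addition, $p\geq 2$, then $\sss\sss(X,Y)$ is Borel.
\item[(iii)] If $p<2$, then $L_p$ has a subspace $X$ with an unconditional
basis such that $\sss\sss(X,\ell_2)$, $\sss\sss(X,L_s)$ and $\sss\sss(X,X)$ are
complete co-analytic.
\end{enumerate}
\end{thm}

We do not know whether every infinite-dimensional stable space is the domain
of an example as in Theorem \ref{t:main}.

As in \cite{BD}, completeness comes from restricting a fixed operator to
subtrees, and the analysis of our tree spaces goes back to Amemiya and Ito
\cite{AI}. The proof in \cite{BD} uses that a strictly singular operator on
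$\ell_p$ is compact, so that the branches of the tree can be neglected. This
fails for general domains. Nor can we reach the bound $1$ by treating the
branches one at a time, since $\sss_1$-strict singularity is not preserved by
sums \cite{OT}. Instead, we collect all the relevant branches into a single
operator with values in a stable space.

Section 2 lists the known results that we use. In \S 3 we derive from stability
a criterion for $\varrho(T)=1$, and in \S 4 we study vector-valued James tree
spaces. Theorems \ref{t:main} and \ref{t:stable} are proved in \S 5, Theorem
\ref{t:char} in \S 6 and Theorem \ref{t:lp} in \S 7.


\section{Background material}

Unexplained terminology is that of \cite{LT} and \cite{Ke}. All Banach spaces
are real and separable, subspaces are closed, $L_p=L_p[0,1]$ and
$\nn=\{1,2,\dots\}$. For finite subsets of $\nn$, the notation $F<G$ means
$\max F<\min G$.

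\subsection{Trees and complete co-analytic sets}

The set $\bt$ of finite sequences in $\nn$ is ordered by end-extension
$\sqsubseteq$, and $|u|$ is the length of $u$. We write $\tr$ for the compact
space of trees on $\nn$, and $\wf$ for the set of trees with no infinite
branch. By a \textit{reduction for $(X,Y)$} we mean a map
$H:\tr\to\llll(X,Y)$, continuous for the strong operator topology, such that
$H(S)$ is strictly singular exactly when $S\in\wf$. Since $\wf$ is complete
co-analytic \cite[Theorem 27.1]{Ke}, we have the following.

\begin{fact} \label{f:red}
If there is a reduction for $(X,Y)$ and $Y$ embeds isomorphically into $Y'$,
then $\sss\sss(X,Y')$ is complete co-analytic.
\end{fact}

\subsection{Regular families}

A family of finite subsets of $\nn$ is \textit{regular} if it is compact,
hereditary and spreading. The families $\sss_\xi$ are regular, and all of them
contain $\sss_1=\{F:|F|\leq\min F\}$. For regular $\fff$ and $\gggg$, the
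family $\fff[\gggg]$ consists of $\varnothing$ and the unions of sets
$G_1<\dots<G_k$ in $\gggg$ with $\{\min G_1,\dots,\min G_k\}\in\fff$. Let
$\iota(\fff)$ be the least $\alpha$ such that the $\alpha$-th
Cantor--Bendixson derivative of $\fff$ is contained in $\{\varnothing\}$. The
next facts are collected in \cite[\S 2.1]{BCFW}.

\begin{fact} \label{f:reg}
We have $\iota(\sss_\xi)=\omega^\xi$. If $\fff$ and $\gggg$ are regular, then
so is $\fff[\gggg]$, and $\iota(\fff[\gggg])=\iota(\gggg)\iota(\fff)$. If
$\iota(\fff)\leq\iota(\gggg)$, then there are $m_1<m_2<\cdots$ such that
$\{m_n:n\in F\}\in\gggg$ for all $F\in\fff$.
\end{fact}

\subsection{Decompositions}

Let $(E_n)$ be an FDD of $E$. A sequence in $E$ is \textit{coordinatewise null}
if its projection on each $E_n$ tends to $0$. If $(E_n)$ is a UFDD and
$A\subseteq\nn$, then $\pi_A$ is the natural projection onto the closed span of
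$(E_n)_{n\in A}$. The UFDD has a \textit{lower $r$-estimate with constant $C$}
if
\[ \Big(\sum_j\|\pi_{A_j}x\|^r\Big)^{1/r}\leq C\|x\| \]
for all $x\in E$ and all pairwise disjoint sets $A_j$. Every UFDD of a space of
cotype $r$ has a lower $r$-estimate.

\subsection{Stable spaces}

Everything in this subsection is from \cite{KM}. A space $Z$ is \textit{stable}
if
\[ \lim_m\lim_n\|z_m+z'_n\|=\lim_n\lim_m\|z_m+z'_n\| \]
for all bounded sequences for which both sides exist. For $1\leq p<+\infty$,
stability passes to subspaces, to finite or countable $\ell_p$-sums, and from
$Z$ to $L_p(Z)$. In particular, $L_p$ is stable.

A \textit{type} on $Z$ is a function of the form $\tau(z)=\lim_n\|z+z_n\|$; we
say that $(z_n)$ \textit{defines} $\tau$. The topology of pointwise convergence
on the set of types is metrizable. The type defined by $(az_n)$ is denoted by
$a\cdot\tau$. We call $\tau$ \textit{symmetric} if $(-1)\cdot\tau=\tau$, and
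\textit{non-trivial} if $\tau(0)>0$. If $Z$ is stable and $(z'_n)$ defines
$\tau'$, then
\[ (\tau*\tau')(z)=\lim_m\lim_n\|z+z_m+z'_n\| \]
is a type which depends only on $\tau$ and $\tau'$. The operation $*$ is
commutative, associative and separately continuous. An \textit{$\ell_p$-type}
is a non-trivial symmetric type $\theta$ with
$(a\cdot\theta)*(b\cdot\theta)=(a^p+b^p)^{1/p}\cdot\theta$ for all $a,b\geq0$.
We use the Krivine--Maurey theorem in the following form; part (i) says that
every conic class contains an $\ell_p$-type.

\begin{fact} \label{f:km}
Let $Z$ be stable.
\begin{enumerate}
\item[(i)] If $\tau$ is a non-trivial symmetric type, then the closure of the
set of all types $(a_1\cdot\tau)*\dots*(a_k\cdot\tau)$ contains an
$\ell_p$-type for some $1\leq p<+\infty$.
\item[(ii)] A sequence which defines an $\ell_p$-type has a subsequence
equivalent to the unit vector basis of $\ell_p$.
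\end{enumerate}
\end{fact}

\subsection{Subspaces of $L_p$}

For $1<s\leq2$ the space $L_s$ has an unconditional basis and embeds into
$L_1$. We also need results of Kadec and Pe{\l}czy\'nski \cite{KP}, Rosenthal
\cite{Ro}, and Aldous and Fremlin \cite{AF}.

\begin{fact} \label{f:lp}
The following hold.
\begin{enumerate}
\item[(i)] Let $2\leq p<+\infty$. A seminormalized weakly null sequence in
$L_p$ has a subsequence which is equivalent to the basis of $\ell_2$ or of
$\ell_p$ and spans a complemented subspace of $L_p$.
\item[(ii)] Let $1<p<+\infty$. A seminormalized sequence in $L_p$ which tends
to $0$ in $L_1$ has a subsequence equivalent to the basis of $\ell_p$.
\item[(iii)] A subspace of $L_1$ either contains a complemented copy of
$\ell_1$, or embeds into $L_s$ for some $1<s\leq2$.
\item[(iv)] A seminormalized weakly null sequence in $L_1$ has a subsequence
which dominates the basis of $\ell_2$.
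\end{enumerate}
\end{fact}


\section{A criterion for $\varrho(T)=1$}

In estimates involving a vector $\sum_{i=1}^ka_ix_{n_i}$, the scalars
$a_1,\dots,a_k$ are fixed and $n_1<\dots<n_k$. The symbol $o(1)$ denotes a
quantity which tends to $0$ as $n_1\to\infty$, uniformly in $n_2,\dots,n_k$.

\begin{defn}
An operator $T$ \emph{expands} a bounded sequence $(x_n)$ if, for all $k$ and
all $a_1,\dots,a_k\in\rr$,
\[ \Big\|\sum_{i=1}^ka_ix_{n_i}\Big\|\leq
\Big\|\sum_{i=1}^ka_iTx_{n_i}\Big\|+o(1). \]
A space $Y$ with an FDD is \emph{$K$-controlled} if every bounded
coordinatewise null sequence in $Y$ has a subsequence which is expanded by some
operator of norm at most $K$ from $Y$ into a stable space.
\end{defn}

If $T$ expands $(x_n)$, then it expands every subsequence, scalar multiple and
norm-null perturbation of $(x_n)$, as well as $(x_{2n}-x_{2n-1})$. If moreover
$Q$ expands $(Tx_n)$, then $QT$ expands $(x_n)$.

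\begin{lem} \label{l:stable}
Let $X$ and $V$ be stable. If $T:X\to V$ expands a seminormalized basic
sequence $(x_n)$, then $T$ is not strictly singular.
\end{lem}

\begin{proof}
We work in the stable space $Z=(X\oplus_2\rr)\oplus_1V$; the middle coordinate
serves to separate the two norms. Let $\tau$ be a type on $Z$ defined by a
sequence $(u_n,0,v_n)$. Along a subsequence, $(u_n)$ and $(v_n)$ define types
$\tau_X$ on $X$ and $\tau_V$ on $V$, and
\begin{equation} \label{e:marg}
\tau(x,\lambda,v)=\big(\tau_X(x)^2+\lambda^2\big)^{1/2}+\tau_V(v).
\end{equation}
This representation is unique, because
\[ \tau_V(v)=\lim_{\lambda\to+\infty}\big(\tau(0,\lambda,v)-\lambda\big)
\quad\text{and}\quad \tau_X(x)=\tau(x,0,0)-\tau_V(0). \]
Hence the maps $\tau\mapsto\tau_X$ and $\tau\mapsto\tau_V$ respect the
operations $\cdot$ and $*$.

Let $\ddd$ be the set of types defined by sequences $(u_n,0,Tu_n)$ with
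$\liminf(\|Tu_n\|-\|u_n\|)\geq0$. A diagonal argument shows that $\ddd$ is
closed. We may assume that $(x_n,0,Tx_n)$ defines a type $\tau$. Since $T$
expands $(x_n)$, all the types $(a_1\cdot\tau)*\dots*(a_k\cdot\tau)$ with
$a_i\in\rr$ belong to $\ddd$. The type $\tau*((-1)\cdot\tau)$ is symmetric, and
it is non-trivial because $(x_n)$ is separated. Applying Fact \ref{f:km}(i) to
it, we find an $\ell_p$-type $\theta\in\ddd$.

We have $\theta_X(0)\leq\theta_V(0)\leq\|T\|\theta_X(0)$ and
$\theta_X(0)+\theta_V(0)=\theta(0)>0$. So $\theta_X$ and $\theta_V$ are both
non-trivial, and therefore both are $\ell_p$-types. They are defined by
sequences of the form $(u_n)$ and $(Tu_n)$. By Fact \ref{f:km}(ii), along a
common subsequence these are both equivalent to the basis of $\ell_p$. Thus $T$
is an isomorphism on a copy of $\ell_p$.
\end{proof}

\begin{prop} \label{p:crit}
Let $X$ be stable, and let $Y$ be either stable or $K$-controlled for some $K$.
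Then $\varrho(T)=1$ for every $T\in\sss\sss(X,Y)$.
\end{prop}

\begin{proof}
Let $T:X\to Y$ fail to be $\sss_1$-strictly singular. After multiplication by a
scalar, $T$ expands a normalized basic sequence $(v_n)$. If $Y$ is stable, then
$T$ is not strictly singular by Lemma \ref{l:stable}.

If $Y$ is $K$-controlled, we may assume that $(Tv_n)$ converges coordinatewise.
The sequence $x_n=v_{2n}-v_{2n-1}$ is seminormalized and basic, and $(Tx_n)$ is
coordinatewise null. So some operator $Q$ from $Y$ into a stable space expands
a subsequence of $(Tx_n)$. By Lemma \ref{l:stable}, the operator $QT$ is not
strictly singular, and neither is $T$.
\end{proof}

\begin{lem} \label{l:sum}
If each $Y_m$ has a $1$-unconditional basis and is $K$-controlled, then
$Y=(\sum_m\oplus Y_m)_{\ell_1}$ is $(K+1)$-controlled.
\end{lem}

\begin{proof}
Write $y^m$ for the component of $y\in Y$ in $Y_m$. Let $(y_n)$ be bounded and
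coordinatewise null. After a diagonal selection and a null perturbation, we may
assume that the $y_n$ have finite disjoint supports, that $\|y_n\|\to\lambda$
and $\|y_n^m\|\to\lambda_m$, and that $(y^m_n)_n$ is expanded by an operator
$Q_m:Y_m\to V_m$ with $V_m$ stable and $\|Q_m\|\leq K$. Put
$\mu=\lambda-\sum_m\lambda_m\geq0$. For every $M$,
\begin{equation} \label{e:tail}
\lim_n\sum_{m>M}\|y_n^m\|=\mu+\sum_{m>M}\lambda_m .
\end{equation}
Passing to a subsequence, we therefore find finite sets $M_1<M_2<\cdots$ with
$\mu_n:=\sum_{m\in M_n}\|y_n^m\|\geq\mu-1/n$. Choose a functional $g_n$ of norm
at most $1$ with $g_n(y_n)=\mu_n$, supported on
$\bigcup_{m\in M_n}\supp(y^m_n)$. Then $Q_0y=(g_n(y))_n$ is a contraction from
$Y$ to $\ell_1$, and $Q_0y_n=\mu_ne_n$.

The operator $Qy=(Q_0y,Q_1y^1,Q_2y^2,\dots)$ maps $Y$ into the stable space
$\ell_1\oplus_1(\sum_m\oplus V_m)_{\ell_1}$ and has norm at most $K+1$. For
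$y=\sum_{i=1}^ka_iy_{n_i}$ and fixed $M$, (\ref{e:tail}) gives
\begin{align*}
\|y\| &\leq\sum_{m\leq M}\|Q_my^m\|
+\|a\|_1\Big(\mu+\sum_{m>M}\lambda_m\Big)+o(1)\\
&\leq\|Qy\|+\|a\|_1\sum_{m>M}\lambda_m+o(1).
\end{align*}
As $M$ is arbitrary, $Q$ expands $(y_n)$.
\end{proof}


\section{The spaces $J_q(\FF)$}

\subsection{Definition and first properties}

Let $\dd=\bigcup_{n\geq1}\{0,1\}^n$. The \textit{level} of $t\in\dd$ is its
length $|t|$. We identify $\sg\in2^\nn$ with the \textit{branch}
$\{\sg|n:n\in\nn\}$. A \textit{segment} is a set $\{\sg|n:n\in I\}$, where
$\sg\in2^\nn$ and $I$ is an interval of $\nn$, possibly empty or infinite. The
intersection of two segments is a segment. A \textit{disjoint family} will
always be a family of pairwise disjoint segments; such a family is countable.

\begin{defn}
Let $\FF=(F_n)$ be a sequence of finite-dimensional subspaces of a Banach space
$W$, and let $1<q<+\infty$. For a finitely supported function $y:\dd\to W$ with
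$y(t)\in F_{|t|}$ for all $t$, put
\[ \Phi_\seg y=\sum_{t\in\seg}y(t) \quad\text{and}\quad
\|y\|=\sup_{\aaa}\Big(\sum_{\seg\in\aaa}\|\Phi_\seg y\|^q\Big)^{1/q}, \]
where $\aaa$ ranges over the disjoint families. The completion of the space of
these functions is denoted by $J_q(\FF)$.
\end{defn}

This is a vector-valued form of the James tree space \cite{Ja}. We write
$J=J_q(\FF)$. The levels form a bimonotone FDD of $J$, and block and
coordinatewise null sequences refer to this FDD. Every disjoint family $\aaa$
gives a contraction $\Phi_\aaa=(\Phi_\seg)_{\seg\in\aaa}$ from $J$ to
$\ell_q(W)$. For $y\in J$ the map $\sg\mapsto\Phi_\sg y$ is continuous on
$2^\nn$, being a uniform limit of locally constant maps. If $P_\bseg y$ is the
restriction of $y$ to a segment $\bseg$, then for every disjoint family $\bbb$
the seminorm
\[ \|y\|_\bbb=\Big(\sum_{\bseg\in\bbb}\|P_\bseg y\|^q\Big)^{1/q} \]
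satisfies $\|y\|_\bbb\leq\|y\|$.

Suppose now that $\FF$ is a UFDD of $W$. The nodes of a segment have distinct
levels, so the nodes give a UFDD of $J$ with the same constant. In particular,
a $1$-unconditional basis of $W$ yields a $1$-unconditional basis of $J$. If
$\FF$ has a lower $q$-estimate with constant $C$, then also
\begin{equation} \label{e:branch}
\|P_\bseg y\|\leq C\|\Phi_\bseg y\| \quad\text{for every segment }\bseg .
\end{equation}
Indeed, $\Phi_\seg P_\bseg y=\pi_A\Phi_\bseg y$, where $A$ is the set of levels
of $\seg\cap\bseg$, and disjoint segments $\seg$ give disjoint sets $A$.

\subsection{Coordinatewise null sequences}

The next lemma holds for arbitrary $\FF$. Its last assertion is a version of
the estimate of Amemiya and Ito \cite{AI}; compare \cite[\S 5.3 and \S 6.2]{BD}.

\begin{lem} \label{l:seq}
Let $(y_n)$ be a coordinatewise null sequence in the unit ball of $J$. There
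are a subsequence $(w_n)$ and a disjoint family $\bbb$ with the following
properties.
\begin{enumerate}
\item[(i)] For every $\eta>0$ there is a finite set $\Sigma\subseteq2^\nn$ such
that every open set containing $\Sigma$ contains
$\{\sg:\|\Phi_\sg w_n\|\geq\eta\}$ for all large $n$.
\item[(ii)] For all $a=(a_1,\dots,a_k)$, the vectors
$w=\sum_{i=1}^ka_iw_{n_i}$ satisfy
\[ \|w\|\leq3\|a\|_q+\|w\|_\bbb+o(1). \]
\end{enumerate}
If $\Phi_\sg y_n\to0$ for every $\sg\in2^\nn$, then one can take
$\bbb=\varnothing$.
\end{lem}

\begin{proof}
Null perturbations do not affect the statement. So we may assume that $y_n$ is
supported on the levels in $K_n$, where $K_1<K_2<\cdots$ are finite intervals.
We refer to the situation of the last assertion as the \textit{null case}.

Let $B(n,k)$ be the set of branches which contain a segment $\seg$ with
$\|\Phi_\seg y_n\|\geq1/k$. Branches with different nodes at level $\min K_n$
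are disjoint from that level on. As $\|y_n\|\leq1$, the members of $B(n,k)$
pass through at most $k^q$ nodes of level $\min K_n$. By compactness of $2^\nn$
and a diagonal selection, we may assume that for every $k$ there is a finite
set $\Sigma_k$ such that every open set containing $\Sigma_k$ contains $B(n,k)$
for all large $n$. This gives (i) for every subsequence.

Enumerate the countable set $\bigcup_k\Sigma_k$. For each $\sg$ in it, let
$\bseg_\sg$ be a final segment of $\sg$ which starts after $\sg$ has separated
from the finitely many branches listed before it. These segments form a
disjoint family $\bbb$.

We choose $w_j=y_{l_j}$ recursively. Put $L_j=K_{l_j}$, let $d_j$ be the number
of nodes with level in $L_j$, and let $k_j=j2^jd_j$. Taking $l_j$ large enough,
we arrange that for all $m<j$:
\begin{enumerate}
\item[(a)] $\bseg_\sg$ starts below level $\min L_j$ for every
$\sg\in\Sigma_{k_m}$;
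\item[(b)] every branch in $B(l_j,k_m)$ agrees up to level $\max L_{j-1}$ with
a member of $\Sigma_{k_m}$;
\item[(c)] in the null case, $\|\Phi_\sg w_j\|\leq1/k_m$ for every
$\sg\in\Sigma_{k_m}$.
\end{enumerate}

Let $F\in\sss_1$ and $w=\sum_{i\in F}a_iw_i$. It suffices to show that
$\|\Phi_\aaa w\|\leq3\|a\|_q+\|w\|_\bbb$ for every disjoint family $\aaa$, and
that the last term can be omitted in the null case. We may assume that every
$\seg\in\aaa$ has a node with level in $\bigcup_{i\in F}L_i$.

For $\seg\in\aaa$, let $m=m(\seg)$ be the least $m\in F$ such that $\seg$ has a
node with level in $L_m$. Let $j=j(\seg)$ be the largest $j\in F$ with $j>m$
and $\|\Phi_\seg w_j\|\geq1/k_m$; if there is none, put $j=m$. Let $\seg'$
consist of the nodes of $\seg$ with level in $[\min L_{m+1},\max L_{j-1}]$,
with $\seg'=\varnothing$ if $j\leq m+1$. The indices $i\in F$ with $i>j$
satisfy $\|\Phi_\seg w_i\|<1/k_m$. Hence
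\begin{equation} \label{e:four}
\|\Phi_\seg w\|\leq|a_m|\,\|\Phi_\seg w_m\|+|a_j|\,\|\Phi_\seg w_j\|
+\|\Phi_{\seg'}w\|+\frac{|F|\,\|a\|_\infty}{k_m}.
\end{equation}
We estimate each of the four terms in $\ell_q(\aaa)$.

Group the segments according to the value of $m(\seg)$, respectively $j(\seg)$.
Since $\|w_i\|\leq1$, each of the first two terms has norm at most $\|a\|_q$.

At most $d_m$ segments have $m(\seg)=m$, and $|F|\leq m$ for $m\in F$. So the
sum over $\aaa$ of the fourth terms is at most
$\sum_m2^{-m}\|a\|_\infty\leq\|a\|_q$.

If $\seg'\neq\varnothing$, then any branch containing $\seg$ belongs to
$B(l_j,k_m)$. By (a) and (b), $\seg'\subseteq\bseg_\sg$ for some
$\sg\in\Sigma_{k_m}$. Thus the segments $\seg'$ are pairwise disjoint and each
non-empty one lies in a member of $\bbb$. It follows that the third term has
norm at most $\|w\|_\bbb$. This proves (ii).

Finally, for $\sg$ as above we have $\Phi_\seg w_i=\Phi_\sg w_i$ whenever
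$m<i<j$. In the null case, (c) then shows that $\|\Phi_\seg w_i\|\leq1/k_m$ for
all $i\in F\setminus\{m,j\}$. So (\ref{e:four}) holds without its third term.
\end{proof}

\begin{cor} \label{c:control}
Let $W$ be stable and let $\FF$ be a UFDD of $W$ having a lower $q$-estimate
with constant $C$. Then $J_q(\FF)$ is $(3+C)$-controlled.
\end{cor}

\begin{proof}
Norm-null sequences are expanded by the zero operator. So it is enough to
consider a normalized block sequence. Let $(w_n)$ and $\bbb$ be given for it by
Lemma \ref{l:seq}. For each $n$ choose a disjoint family $\aaa_n$ with
$\|\Phi_{\aaa_n}w_n\|=1$ whose segments stay between the first and the last
level of $\supp(w_n)$. Then $\aaa=\bigcup_n\aaa_n$ is a disjoint family, and
$\|\Phi_\aaa w\|=\|a\|_q$ for $w=\sum_ia_iw_{n_i}$. By (\ref{e:branch}),
$\|w\|_\bbb\leq C\|\Phi_\bbb w\|$. Therefore $(w_n)$ is expanded by the
operator $(3\Phi_\aaa,C\Phi_\bbb)$, which maps $J$ into the stable space
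$\ell_q(W)\oplus_1\ell_q(W)$.
\end{proof}

\subsection{Reductions}

\begin{prop} \label{p:red}
Let $(E_n)$ be a UFDD of $E$ with a lower $r$-estimate, and let $q>r$. Let
$R:E\to W$ be an operator and put $\FF=(R(E_n))$. If there is an operator
$U:X\to E$ such that $RU$ is not strictly singular, then there is a reduction
for $(X,J_q(\FF))$.
\end{prop}

\begin{proof}
By a gliding hump argument, there are a normalized basic sequence $(x_n)$ in
$X$, on whose span $RU$ is bounded below, and finite intervals
$I_1<I_2<\cdots$ such that
\begin{equation} \label{e:hump}
\sum_n\|Ux_n-\pi_{I_n}Ux_n\|<+\infty .
\end{equation}
Enumerate $\bt$ so that each node precedes its proper extensions, and use this
enumeration to relabel the vectors and intervals as $x_u$ and $I_u$
$(u\in\bt)$. Let $A_u=\bigcup_{v\sqsubseteq u}I_v$. For $i\in I_u$, let
$t_i=\one_{A_u}|i$. This is a node of $\dd$ of level $i$ whose last digit is
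$1$.

For $S\in\tr$ put $I(S)=\bigcup_{u\in S}I_u$. Define $V_S:E\to J$ by
\[ (V_Sx)(t_i)=R\pi_{\{i\}}x \quad (i\in I(S)), \]
with $V_Sx$ equal to $0$ at all other nodes. Then $\Phi_\seg V_S=R\pi_A$, where
$A=\{i\in I(S):t_i\in\seg\}$. Disjoint segments give disjoint sets $A$, so the
lower estimate shows that the operators $V_S$ are uniformly bounded. For
finitely supported $x$ the map $S\mapsto V_Sx$ is locally constant. Hence
$H(S)=V_SU$ is continuous in $S$ for the strong operator topology.

Suppose that $S$ has an infinite branch $\beta$. Let $A=\bigcup_kI_{\beta|k}$
and $\sg=\one_A$. For $i\in I(S)$ we have $t_i\in\sg$ if and only if $i\in A$.
So $\Phi_\sg H(S)=R\pi_AU$. By (\ref{e:hump}), this operator is a compact
perturbation of $RU$ on the closed span of $(x_{\beta|k})_k$. Thus $H(S)$ is
not strictly singular.

Now suppose that $S\in\wf$. If $i\in I_u$, $j\in I_v$ and $t_i\sqsubseteq t_j$,
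then the $i$-th digit of $t_j$ is $1$, so $i\in A_v$ and $u\sqsubseteq v$.
Consequently, $\{t_i:i\in I(S)\}$ meets each branch of $\dd$ in a finite set.
If $V_S$ were not strictly singular, it would be bounded below on the span of a
normalized block sequence $(z_n)$ of $(E_n)$. The sequence $(V_Sz_n)$ is block,
and for each $\sg$ we have $\Phi_\sg V_Sz_n=0$ for all large $n$. By Lemma
\ref{l:seq}, for every $N$ there is a sum $z$ of $N$ distinct terms of $(z_n)$
with $\|V_Sz\|\leq\|V_S\|(3N^{1/q}+1)$. On the other hand,
$\|z\|\geq C^{-1}N^{1/r}$, where $C$ is the constant of the lower estimate.
Since $r<q$, this is a contradiction. So $V_S$ and $H(S)$ are strictly
singular.
\end{proof}


\section{Proofs of Theorems \ref{t:main} and \ref{t:stable}}

\subsection{Proof of Theorem \ref{t:stable}}

Let $E$ have cotype $r$, let $\FF$ be its UFDD, and put $Y=J_{r+1}(\FF)$. Let
$X$ be an infinite-dimensional subspace of $E$. Proposition \ref{p:red}, with
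$R$ the identity and $U$ the inclusion, gives a reduction for $(X,Y)$. The
space $X$ is stable, so $\varrho=1$ on $\sss\sss(X,Y)$ by Corollary
\ref{c:control} and Proposition \ref{p:crit}. \qed

\subsection{Proof of Theorem \ref{t:main}}

For an integer $m\geq2$, let $W_m$ be the space with a basis $(e_\Delta)$,
indexed by the dyadic subintervals of $[0,1]$, and with the norm
\[ \Big\|\sum_\Delta a_\Delta e_\Delta\Big\|=
\int_0^1\Big(\sum_\Delta|a_\Delta|^m\one_\Delta\Big)^{1/m}. \]
It is isometric to a subspace of $L_1(\ell_m)$, hence stable. The basis is
$1$-unconditional, and by Minkowski's inequality it has a lower $m$-estimate
with constant $1$. Let $\FF_m$ be the associated one-dimensional decomposition,
in any order. We define
\[ Y_m=J_{m+1}(\FF_m) \quad\text{and}\quad
Y=\Big(\sum_{m\geq2}\oplus Y_m\Big)_{\ell_1}. \]
The space $Y$ has a $1$-unconditional basis. By Corollary \ref{c:control} and
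Lemma \ref{l:sum}, it is $5$-controlled. So Proposition \ref{p:crit} gives part
(ii), in fact for every stable space $X$.

\begin{claim} \label{c:embed}
The space $\ell_s$ embeds into $W_m$ for $1\leq s<m$, and $L_s$ embeds into
$W_2$ for $1<s\leq2$.
\end{claim}

\begin{proof}
Let $(f_n)$ be normalized in $L_1$ and put
$N(a)=\int_0^1(\sum_n|a_nf_n|^m)^{1/m}$. Choose $k_1<k_2<\cdots$ and functions
$g_n=\sum_{|\Delta|=2^{-k_n}}c_\Delta\one_\Delta$ with
$\|f_n-g_n\|_1\leq4^{-n}$. Let $b_n=\sum_{|\Delta|=2^{-k_n}}c_\Delta e_\Delta$.
Then $\|\sum_na_nb_n\|=\int_0^1(\sum_n|a_ng_n|^m)^{1/m}$, which differs from
$N(a)$ by at most $\|a\|_\infty/3\leq N(a)/3$. Thus $(c_{00},N)$ embeds into
$W_m$.

Disjointly supported functions $f_n$ give $\ell_1$. For $1<s<m$, take
independent positive random variables $\theta_n$ with
$\mathbb{E}e^{-t\theta_n}=e^{-t^{s/m}}$. Their moments of order less than $s/m$
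are finite, so $\theta_n^{1/m}\in L_1$. Moreover, $\sum_n|a_n|^m\theta_n$ has
the distribution of $\|a\|_s^m\theta_1$. If $f_n$ is the normalization of
$\theta_n^{1/m}$, then $N(a)=\|a\|_s$.

Finally, let $m=2$ and let $(f_n)$ be a normalized unconditional basis of a
copy of $L_s$ in $L_1$. By Khintchine's inequality, $N(a)$ is equivalent to
$\|\sum_na_nf_n\|_1$.
\end{proof}

Let $X$ be an infinite-dimensional subspace of $L_p$. By parts (i) and (iii) of
Fact \ref{f:lp}, either $X$ embeds into $L_s$ for some $1<s\leq2$, or $X$
contains a complemented copy of $\ell_s$ for some $1\leq s<+\infty$. In both
cases Claim \ref{c:embed} provides $m$ and an operator $U:X\to W_m$ which is
not strictly singular. Proposition \ref{p:red}, with $R$ the identity of $W_m$,
gives a reduction for $(X,Y_m)$. Part (i) follows from Fact \ref{f:red}. \qed


\section{Proof of Theorem \ref{t:char}}

\subsection{The equivalence}

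Clearly (i) implies (ii) and (ii) implies (iii). Assume (iii), with bound
$\xi$, and let $R:X\to W$ fail to be strictly singular. Let $X$ have cotype $r$
and a UFDD $(X_n)$. Fix $q>r$, and put $\FF=(R(X_n))$ and $Y=J_q(\FF)$. By
Proposition \ref{p:red}, with $U$ the identity, $\sss\sss(X,Y)$ is complete
co-analytic. It remains to prove the following estimate, which needs no
decomposition of $X$.

\begin{prop} \label{p:bound}
Let $X$ have cotype $r<q$, and suppose that $\varrho\leq\xi$ on
$\sss\sss(X,W)$. Then $\varrho\leq\xi\omega+1$ on $\sss\sss(X,J_q(\FF))$ for
every sequence $\FF$ of finite-dimensional subspaces of $W$.
\end{prop}

The argument adapts the analysis of subspaces of Baire sums by Argyros and
Dodos \cite{AD}, keeping track of supports.

\begin{proof}
Put $\fff_1=\sss_\xi$ and $\fff_{k+1}=\sss_\xi[\fff_k]$. These regular families
increase with $k$, and $\iota(\fff_k)=\omega^{\xi k}$. Let $\gggg$ consist of
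$\varnothing$ and the non-empty sets $F$ with $F\in\fff_{\min F}$. It is
regular. Its relatively open subset $\{F\in\gggg:\min F=k\}$ is contained in
$\fff_k$, so $\iota(\gggg)\leq\omega^{\xi\omega}$. Hence $\hhh=\sss_1[\gggg]$
satisfies $\iota(\hhh)\leq\iota(\sss_{\xi\omega+1})$.

Fix a strictly singular $T:X\to J_q(\FF)$ with $\|T\|\leq1$. By Fact
\ref{f:reg}, it suffices to prove that for every normalized basic sequence
$(v_n)$ in $X$ and every $\ee>0$ there is a non-zero
$z\in\sspan\{v_n:n\in\nn\}$ with $\supp(z)\in\hhh$ and $\|Tz\|\leq\ee\|z\|$.
In this proof, supports of vectors of $X$ are taken with respect to $(v_n)$.

By the cotype assumption there is $c>0$ such that any $N$ unit vectors
$u_1,\dots,u_N$ of $X$ satisfy
\begin{equation} \label{e:cotype}
\max_{\pm}\|\pm u_1\pm\dots\pm u_N\|\geq cN^{1/r}.
\end{equation}
A subsequence of $(Tv_n)$ converges coordinatewise. So we can choose
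$2\leq m_1<m_2<\cdots$ such that, if $x_n$ is the normalization of
$v_{m_{2n}}-v_{m_{2n-1}}$, then the restriction of $Tx_n$ to the first $n$
levels has norm at most $2^{-n}$. Unit vectors in the span of a normalized
basic sequence have uniformly bounded coefficients. Therefore $T$ maps every
normalized block sequence of $(x_n)$ to a coordinatewise null sequence.

Call a normalized block sequence of $(x_n)$ \textit{tame} if the supports of
its terms all belong to one family $\fff_k$. The sequence $(x_n)$ is tame, and
subsequences of tame sequences are tame.

\begin{claim} \label{c:kill}
For every finite $\Sigma\subseteq2^\nn$ there is a tame sequence $(u_n)$ with
$\sum_n\|\Phi_\sg Tu_n\|<+\infty$ for all $\sg\in\Sigma$.
\end{claim}

\begin{proof}
The summability condition passes to normalized block sequences, so we may add
the branches one at a time. Let $(u_n)$ be tame, with supports in $\fff_k$, and
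let $\sg\in2^\nn$. The operator $\Phi_\sg T:X\to W$ is strictly singular, hence
$\sss_\xi$-strictly singular. Applying this to the tails of $(u_n)$, we get a
normalized block sequence $(u'_n)$ with $\|\Phi_\sg Tu'_n\|\leq2^{-n}$, where
$u'_n\in\sspan\{u_i:i\in G_n\}$ and $G_n\in\sss_\xi$. Since
$\min\supp(u_i)\geq i$ and $\sss_\xi$ is spreading, we have
$\supp(u'_n)\in\fff_{k+1}$.
\end{proof}

\begin{claim} \label{c:flat}
For all $N,l\in\nn$ there is $z\in\sspan\{x_n:n\geq l\}$ such that
$\supp(z)\in\gggg$, $\|z\|\geq cN^{1/r}$ and $\|\Phi_\sg Tz\|\leq2$ for every
$\sg\in2^\nn$.
\end{claim}

\begin{proof}
Use Claim \ref{c:kill} and Lemma \ref{l:seq}(i) alternately. For $i=1,\dots,N$
we obtain a tame sequence $(u^i_n)_n$ and a finite set
$\Sigma_i\subseteq2^\nn$ such that the closed sets
$B^i_n=\{\sg:\|\Phi_\sg Tu^i_n\|\geq1/N\}$ have these two properties:
\begin{enumerate}
\item[(a)] $B^i_n\cap\Sigma_j=\varnothing$ for all $j<i$ and all $n$;
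\item[(b)] every open set containing $\Sigma_i$ contains $B^i_n$ for all large
$n$.
\end{enumerate}
Fix $k$ such that all the $u^i_n$ have supports in $\fff_k$.

We now choose $n_N,n_{N-1},\dots,n_1$, in this order. When $n_i$ is to be
chosen, the closed set $\bigcup_{j>i}B^j_{n_j}$ misses $\Sigma_i$ by (a). By
(b), it misses $B^i_n$ for all large $n$. So we can make the sets $B^i_{n_i}$
pairwise disjoint and the vectors $u^N_{n_N},\dots,u^1_{n_1}$ successive, with
all of them in the span of $\{x_n:n\geq\max(l,N,k+1)\}$.

By (\ref{e:cotype}), some vector $z=\sum_i\pm u^i_{n_i}$ has norm at least
$cN^{1/r}$. Its support lies in $\sss_1[\fff_k]\subseteq\fff_{k+1}$ and has
minimum at least $k+1$, so it belongs to $\gggg$. For each $\sg$, the numbers
$\|\Phi_\sg Tu^i_{n_i}\|$ are at most $1$, and all but at most one of them are
less than $1/N$. Hence $\|\Phi_\sg Tz\|\leq2$.
\end{proof}

Claim \ref{c:flat} yields a normalized block sequence $(z_n)$ of $(x_n)$ with
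supports in $\gggg$ and $\sup_\sg\|\Phi_\sg Tz_n\|\to0$. Choose $N$ with
$3N^{1/q}+1\leq\ee cN^{1/r}$. By the last assertion of Lemma \ref{l:seq}, there
are $N\leq n_1<\dots<n_N$ such that $\|\sum_i\pm Tz_{n_i}\|\leq3N^{1/q}+1$ for
all choices of signs. With the signs given by (\ref{e:cotype}), the vector
$z=\sum_i\pm z_{n_i}$ satisfies $\|Tz\|\leq\ee\|z\|$ and $\supp(z)\in\hhh$.
\end{proof}

\subsection{A uniformly convex space which fails (iii)}

We use interpolation in the manner of \cite{DFJP}. By a theorem of
Pe{\l}czy\'nski \cite{Pe}, there is a normalized $1$-unconditional basis
$(u_n)$ such that every normalized unconditional basis is equivalent to a
subsequence of it. Let $E\subseteq\ell_2$ be the completion of $c_{00}$ under
$|a|=\max\{\|a\|_2,\|\sum_na_nu_n\|\}$. For $x\in\ell_2$ put
\[ N_k(x)=\inf\{2^{-k}|a|+2^k\|b\|_2:x=a+b,\ a\in E\}, \qquad
\|x\|=\Big(\sum_{k\geq0}N_k(x)^2\Big)^{1/2}, \]
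and let $X=\{x\in\ell_2:\|x\|<+\infty\}$. The unit vectors form a
$1$-unconditional basis of $X$, and $\|x\|_2\leq\|x\|\leq2|x|$ on $c_{00}$.

The space $X$ is the real interpolation space $(E,\ell_2)_{1/2,2}$. Since one
endpoint is uniformly convex, $X$ has an equivalent uniformly convex norm, by a
theorem of Beauzamy (see \cite[Vol.~II, \S 2.g]{LT}). In particular, it has
finite cotype.

Each $N_k$ is equivalent to the norm of $\ell_2$. So $X$ embeds into an
$\ell_2$-sum of spaces isomorphic to $\ell_2$, and every infinite-dimensional
subspace of $X$ contains $\ell_2$. Thus $W$ contains $\ell_2$ whenever
$\sss\sss(X,W)\neq\llll(X,W)$. The following claim therefore shows that $X$
fails (iii), and completes the proof of Theorem \ref{t:char}.

\begin{claim}
For every $1\leq\xi<\omega_1$ there is $T\in\sss\sss(X,\ell_2)$ with
$\varrho(T)>\xi$.
\end{claim}

\begin{proof}
For $a\in c_{00}$ let
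\[ |a|_\xi=\sup\{\langle a,x\rangle:x\in c_{00}\text{ and }
\|x\one_F\|_2\leq1\text{ for all }F\in\sss_\xi\}. \]
This norm is $1$-unconditional, and $|a|_\xi=\|a\|_2$ when
$\supp(a)\in\sss_\xi$. As $|a|_\xi\geq\|a\|_2$ for all $a$, there are
$M=\{m_1<m_2<\cdots\}$ and $C\geq1$ such that the operator $T:X\to\ell_2$ given
by $Tx=(x(m_n))_n$ satisfies
\[ C^{-1}|a|\leq|Ta|_\xi\leq C|a| \quad\text{for all }a\in c_{00}(M). \]
If $F\in\sss_\xi$ and $x\in\sspan\{e_{m_n}:n\in F\}$, then
$\|x\|\leq2C\|Tx\|_2$. So $T$ is not $\sss_\xi$-strictly singular.

The operator $T$ factors through the coordinate projection associated with $M$.
To see that it is strictly singular, it is therefore enough to show that it is
not bounded below on the span of any block sequence $(x_n)$ in $c_{00}(M)$.
Normalize so that $\|x_n\|_2=1$. The functions
$F\mapsto\|(Tx_n)\one_F\|_2^2$ are continuous on the compact space $\sss_\xi$,
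bounded by $1$ and pointwise null. Hence they are weakly null in
$C(\sss_\xi)$. Given $k$, Mazur's theorem provides finitely many convex
coefficients $c_n$ such that $x=\sum_n\sqrt{c_n}\,x_n$ satisfies
$\|(Tx)\one_F\|_2\leq4^{-k}$ for all $F\in\sss_\xi$. Note that
$\|Tx\|_2=\|x\|_2=1$.

In computing $N_k(x)$ we need only consider decompositions $x=a+b$ supported in
$\supp(x)$. For these,
\[ 1=\langle Ta,Tx\rangle+\langle b,x\rangle\leq C4^{-k}|a|+\|b\|_2
\leq C2^{-k}\big(2^{-k}|a|+2^k\|b\|_2\big). \]
Hence $\|x\|\geq N_k(x)\geq2^k/C$. Since $k$ is arbitrary, the claim follows.
\end{proof}

\begin{rem} \label{r:sharp}
Both hypotheses on $X$ are needed for the equivalence in Theorem \ref{t:char}.
The space $c_0$ has an unconditional basis, and every strictly singular
operator defined on it is compact. So $\sss\sss(c_0,Y)$ is Borel for every $Y$.
Ferenczi's uniformly convex hereditarily indecomposable space $X$ \cite{Fe} has
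finite cotype, and $\sss\sss(X,Y)$ is Borel for every $Y$ by
\cite[\S 4.2]{Be}. Both spaces fail (ii). Both satisfy (iii) with $W=X$, by
Beanland's boundedness theorem.
\end{rem}


\section{Proof of Theorem \ref{t:lp}}

Part (i) is a special case of Proposition \ref{p:crit}.

\subsection{The case $p\geq2$}

We show that $T:X\to Y$ fails to be strictly singular if and only if one of the
following holds.
\begin{enumerate}
\item[(a)] $T$ is not compact as an operator into $L_1$.
\item[(b)] $s=2$ and $T$ is not compact.
\item[(c)] $s=p$ and there is a sequence $(x_n)$ in the unit ball of $X$ with
$\|x_n\|_1\to0$ and $\inf_n\|Tx_n\|>0$.
\end{enumerate}
Each condition is Borel, since it can be expressed with quantifiers over $\nn$
and over finite subsets of a countable dense subset of the unit ball of $X$. So
this will prove part (ii).

If (a) or (b) holds, there is a normalized weakly null sequence $(x_n)$ in $X$
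such that $(Tx_n)$ is seminormalized in $L_1$ or in $L_2$, respectively. By
Fact \ref{f:lp}, along a subsequence $(x_n)$ is dominated by the basis of
$\ell_2$ and $(Tx_n)$ dominates that basis. If (c) holds, then along a
subsequence $(x_n)$ is equivalent to the basis of $\ell_p$ and $(Tx_n)$
dominates it. In each case $T$ is not strictly singular.

Conversely, suppose that $T$ is not strictly singular and that (a) fails. Then
$T$ is bounded below on the span of a normalized sequence $(x_n)$ equivalent to
the basis of $\ell_2$ or of $\ell_p$, and $\|Tx_n\|_1\to0$. Hence $s>1$, and by
Fact \ref{f:lp}(ii) the sequence $(x_n)$ is equivalent to the basis of
$\ell_s$. If $s=2$, then (b) holds. Otherwise $s=p>2$, and Fact \ref{f:lp}(iv)
forces $\|x_n\|_1\to0$. So (c) holds.

\subsection{The case $p<2$}

We give the construction for all $1\leq p<r<+\infty$. For $u\in\bt$ let
$C_u=\{v\in\bt:u\sqsubseteq v\}$. Let $X_{p,r}$ be the completion of
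$c_{00}(\bt)$ under
\[ \|x\|=\Big(\sum_{u\in\bt}2^{-|u|}\,\|x\one_{C_u}\|_r^p\Big)^{1/p}. \]
It has a $1$-unconditional basis and is isometric to a subspace of
$\ell_p(\ell_r)$. We always have $\|x\|_r\leq\|x\|$. If $x$ is supported on a
branch, then at most one node of each length contributes to the sum, and
$\|x\|\leq2^{1/p}\|x\|_r$. In particular, $X_{p,r}$ contains $\ell_r$.

\begin{lem} \label{l:xpr}
The formula $H(S)x=x\one_S$ defines a reduction for $(X_{p,r},\ell_r(\bt))$.
\end{lem}

\begin{proof}
The operators $H(S)$ are contractions, and $H$ is clearly continuous. If $S$
has an infinite branch, then $H(S)$ is bounded below on the vectors supported
by that branch.

For the converse, put $T_ux=x\one_{S\cap C_u}$. Then $T_\varnothing=H(S)$, and
$T_u=0$ for $u\notin S$. We show that if all the operators $T_{u^\con n}$
$(n\in\nn)$ are strictly singular, then so is $T_u$. If $H(S)$ is not strictly
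singular, repeated use of this implication produces an infinite branch of $S$.

Suppose that the $T_{u^\con n}$ are strictly singular and that $T_u$ is bounded
below on an infinite-dimensional subspace $Z$. For each $l$, the operator $T_u$
followed by restriction to $\{u\}\cup C_{u^\con1}\cup\dots\cup C_{u^\con l}$ is
strictly singular. So we can choose recursively $z_k\in Z$ and finite sets
$G_1<G_2<\cdots$ such that, with $D_k=\bigcup_{n\in G_k}C_{u^\con n}$,
\[ \|T_uz_k\|_r=1 \quad\text{and}\quad
\|T_uz_k-(T_uz_k)\one_{D_k}\|_r\leq2^{-k-1}. \]
Let $z=z_1+\dots+z_N$. Then $\|T_uz\|_r\leq N^{1/r}+1$, and
$\|z\one_{D_k}\|_r\geq\|(T_uz)\one_{D_k}\|_r\geq1/2$ for $k\leq N$. Since
$p<r$,
\[ 2^{|u|+1}\|z\|^p\geq\sum_{k=1}^N\sum_{n\in G_k}\|z\one_{C_{u^\con n}}\|_r^p
\geq\sum_{k=1}^N\|z\one_{D_k}\|_r^p\geq2^{-p}N . \]
For large $N$ this contradicts the choice of $Z$.
\end{proof}

If $p<2$, then $X=X_{p,2}$ embeds into $\ell_p(\ell_2)$ and hence into $L_p$.
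The spaces $\ell_2$, $L_s$ and $X$ all contain $\ell_2$. So part (iii) follows
from Lemma \ref{l:xpr} and Fact \ref{f:red}, and Theorem \ref{t:lp} is proved.

The same construction shows that every infinite-dimensional reflexive stable
space is the range of an example.

\begin{cor}
Let $Y$ be an infinite-dimensional reflexive stable space. There is a uniformly
convex space $X$ with an unconditional basis such that $\sss\sss(X,Y)$ is
complete co-analytic and $\varrho=1$ on it.
\end{cor}

\begin{proof}
By the Krivine--Maurey theorem and reflexivity, $Y$ contains $\ell_r$ for some
$1<r<+\infty$. Take $X=X_{p,r}$ with $1<p<r$. As a subspace of
$\ell_p(\ell_r)$, it is uniformly convex and stable. Now apply Lemma
\ref{l:xpr}, Fact \ref{f:red} and Proposition \ref{p:crit}.
\end{proof}


\end{document}
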